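\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\triangledown_{\!\tau}}
\newcommand{\zd}{\,\mathrm{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sig}{\sigma^*_\beta}

\begin{document}
\title{Optimal discrete gradient structure of the integral averaged formula on arbitrary time meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integral averaged (Crank--Nicolson or L1$^+$) approximations of fractional integrals and derivatives are known to have a discrete gradient structure when the step ratios are restricted. We construct one that holds on every time mesh and for every completely monotone kernel, with a local dissipation term that cannot be increased. For the fractional integral of order $\beta\in(0,1)$, the best mesh-independent coercivity constant is $8(1-2^{2+\beta})\zeta(-1-\beta)$. This proves an eigenvalue conjecture of Liao, Liu and Lyu in sharp form. We also remove the step-ratio condition from their positive definiteness inequality, and determine exactly the meshes on which their remainder is nonnegative. Asymptotically compatible energy laws follow on arbitrary meshes for time-fractional Allen--Cahn and Klein--Gordon models, together with a fractional decay law for the original energy.

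\medskip
\noindent{\bf AMS subject classifications.}\; 35Q99, 35R11, 65M06, 65M12
\end{abstract}

\section{Introduction}

Evolution equations with memory describe subdiffusion, viscoelastic waves and slow coarsening in phase field models. The memory usually enters through the Riemann--Liouville integral or the Caputo derivative,
\[
(\mathcal I_t^\beta w)(t):=\int_0^t\omega_\beta(t-s)w(s)\zd s,\qquad
\partial_t^\alpha w:=\mathcal I_t^{1-\alpha}w',\qquad
\omega_\beta(t):=\frac{t^{\beta-1}}{\Gamma(\beta)}.
\]
Throughout, $0<\beta<1$ and $\alpha=1-\beta$. Solutions of such equations have an initial layer and alternate between slow and fast phases, so they are computed with adaptive steps. A stability theory for these computations should let the step size drop as quickly as the solution demands.

Take any mesh $0=t_0<t_1<\dots<t_N=T$, with $I_k:=(t_{k-1},t_k)$, $\tau_k:=t_k-t_{k-1}$ and $r_k:=\tau_k/\tau_{k-1}$. Write $\diff w^k:=w^k-w^{k-1}$, $\partial_\tau w^k:=\diff w^k/\tau_k$ and $w^{k-\frac12}:=(w^k+w^{k-1})/2$. We study the second-order integral averaged formula \cite{McLeanMustapha} and the L1$^+$ formula \cite{JiLiaoGongZhang},
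\[
(\mathcal I_\tau^\beta w)^{n-\frac12}:=\sum_{k=1}^na^{(\beta,n)}_{n-k}\tau_kw^{k-\frac12},\qquad
(\partial_\tau^\alpha w)^{n-\frac12}:=\sum_{k=1}^na^{(1-\alpha,n)}_{n-k}\diff w^k,
\]
which share the kernels
\begin{equation}\label{kernels}
a^{(\beta,n)}_{n-k}:=\frac1{\tau_n\tau_k}\int_{t_{n-1}}^{t_n}\int_{t_{k-1}}^{\min\{t,t_k\}}\omega_\beta(t-s)\zd s\zd t,
\qquad a_0^{(\beta,n)}=\frac{\tau_n^{\beta-1}}{\Gamma(2+\beta)}.
\end{equation}
Energy estimates for both formulas involve the quantity
\begin{equation}\label{Qn}
Q_n:=2w_n\sum_{j=1}^na^{(\beta,n)}_{n-j}w_j .
\end{equation}
It is classical that $Q_1+\dots+Q_n\ge0$, see \cite{McLeanMustapha,TangYuZhou}. An energy law at each step needs more, namely a \emph{discrete gradient structure} (DGS): a splitting of $Q_n$ into the increment of a nonnegative energy and a nonnegative remainder.

Liao, Liu and Lyu \cite[Theorem 2.2]{LLL} obtained such a splitting, $Q_n=\sG_n-\sG_{n-1}+\sR_n$, with an energy $\sG_n$ built from complementary convolution kernels (see Section \ref{sec:DCC}). They assumed that
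\begin{equation}\label{oldcond}
r_{k+1}\ge\Big[\frac{(2^\beta-1)\rho(r_k)}{\rho(2r_k)-\rho(r_k)}\Big]^{\frac1{1-\beta}}\quad\text{for $k\ge2$},\qquad
\rho(x):=(1+x)^{1+\beta}-x^{1+\beta}-1,
\end{equation}
and deduced under this condition that
\begin{equation}\label{oldPD}
\sum_{k=1}^nQ_k\ge\sG_n .
\end{equation}
From numerical evidence they conjectured that the smallest eigenvalue of the quadratic form $\sum_kQ_k$ exceeds $(1-\beta)\min_ka_0^{(\beta,k)}$, see \cite[Remark 3]{LLL}. Qi and Zhao \cite{QiZhao} later found a DGS under a weaker step-ratio condition, with a discrete version of the energy of Quan et al.\ \cite{QuanTangWangYang}. Theirs is the best DGS for \eqref{kernels} that we know of, and its condition is still imposed in recent work \cite{YuWangLin}. Energy dissipation on general meshes is known for different schemes, in which the history term is absorbed into an auxiliary variable \cite{HouXu}.

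Our main result is that, on every mesh,
\begin{equation}\label{main}
Q_n=G_n-G_{n-1}+\sig\,a_0^{(\beta,n)}w_n^2+R_n\qquad\text{for $n\ge1$},
\end{equation}
where $G_0=0$, the forms $G_n$ and $R_n$ are explicit and nonnegative, and
\begin{equation}\label{sigma}
\sig:=\frac{16\,\Gamma(2+\beta)\cos(\pi\beta/2)}{\pi^{2+\beta}}\sum_{m\ \mathrm{odd}}\frac1{m^{2+\beta}}
=8(1-2^{2+\beta})\,\zeta(-1-\beta).
\end{equation}
Here $\zeta$ is the Riemann zeta function, and the second equality is its functional equation. No choice of energy allows a larger constant. Since $\sig>1-\beta$, the conjecture follows. The same holds, with the appropriate local term, for every completely monotone kernel.

We also determine what remains of \cite[Theorem 2.2]{LLL} when \eqref{oldcond} is dropped. The inequality \eqref{oldPD} is true on every mesh. The remainder $\sR_n$ is nonnegative precisely under the explicit condition \eqref{exact} below, which can fail for any step ratio less than one. So a change of energy in \eqref{main} is necessary.

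Two ideas behind \eqref{main} come from earlier work. The energy $G_n$ rests on the diffusive representation of the kernel, which Fritz, Khristenko and Wohlmuth \cite{FKW} used to define an augmented energy for continuous gradient flows. The lower bound obtained by summing \eqref{main} is an inequality of the same kind as the chessboard estimate of Giuliani, Lebowitz and Lieb \cite{GLL}, proved there by reflection positivity for summable completely monotone interactions. What we add is an exact identity for a single step, which joins that energy to the optimal local term. The proof of \eqref{oldPD} needs a different argument, specific to the power kernel.

Our second aim is to apply these results to the Crank--Nicolson schemes of \cite{LLL}. We obtain energy laws without any step-ratio condition. We also show that the L1 Caputo derivative of the \emph{original} energy is nonpositive on every mesh. This fractional energy law is due to Quan, Tang and Yang for the continuous problem \cite{QTY1} and for a first-order L1 scheme \cite{QTY2}.

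Section 2 contains the DGS. Sections 3 and 4 treat the Allen--Cahn and Klein--Gordon models, and three elementary estimates are proved in the appendix. We do not address error estimates or the maximum bound principle raised in \cite[Remark 4]{LLL}.

\section{Discrete gradient structure}

\subsection{DGS for general kernels}

Let $K$ be a locally integrable, completely monotone kernel that vanishes at infinity. By Bernstein's theorem,
\begin{equation}\label{CM}
K(t)=\int_0^\infty e^{-\lambda t}\zd\nu(\lambda),\qquad \int_0^\infty\frac{\zd\nu(\lambda)}{1+\lambda}<\infty,
\end{equation}
with a positive measure $\nu$ on $(0,\infty)$. This class contains $\omega_\beta$, its tempered and multi-term variants, and sums of decaying exponentials with positive weights. For $W\in L^2(0,T)$, put
\begin{align}
z(\lambda,t)&:=\int_0^te^{-\lambda(t-s)}W(s)\zd s,\nonumber\\
G(t)&:=\int_0^\infty z(\lambda,t)^2\zd\nu(\lambda)=\int_0^t\!\!\int_0^tK(2t-s-s')W(s)W(s')\zd s\zd s'.\label{Gt}
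\end{align}
Then $K*W=\int z\zd\nu$. Both $z^2$ and $\int_0^T|Wz|\zd t$ are bounded by $\|W\|_{L^2}^2\min\{T,1/\lambda\}$. Hence $G$ is finite and the changes in the order of integration below are justified.

We begin with a continuous identity on one step. Define the local form
\[
\mathcal D_n[W]:=\sum_{m\ge1}S\Big(\frac{m\pi}{\tau_n}\Big)\widehat W_m^2,\qquad
S(\xi):=\int_0^\infty\frac{2\lambda}{\lambda^2+\xi^2}\zd\nu(\lambda),
\]
where $\widehat W_m$ are the coefficients of $W|_{I_n}$ in the orthonormal basis $\sqrt{2/\tau_n}\,\sin\big(m\pi(t-t_{n-1})/\tau_n\big)$.

\begin{lemma}\label{lem:cont}
Let $y_\lambda$ solve $-y''+\lambda^2y=W$ in $I_n$ with $y(t_{n-1})=y(t_n)=0$, and let $c_n(\lambda):=z(\lambda,t_{n-1})+y_\lambda'(t_{n-1})$. Then
\begin{equation}\label{contDGS}
2\int_{I_n}W\,(K*W)\zd t=G(t_n)-G(t_{n-1})+\mathcal D_n[W]+\int_0^\infty(1-e^{-2\lambda\tau_n})\,c_n(\lambda)^2\zd\nu(\lambda).
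\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda$ and write $y=y_\lambda$. Since $z'+\lambda z=W$,
\begin{equation}\label{mode}
2\int_{I_n}Wz\zd t=z(t_n)^2-z(t_{n-1})^2+2\lambda\int_{I_n}z^2\zd t.
\end{equation}
The function $\lambda y-y'$ solves the same first-order equation as $z$. Therefore
\[
z=(\lambda y-y')+c_n\,e^{-\lambda(t-t_{n-1})}\qquad\text{on $I_n$}.
\]
The two terms are orthogonal in $L^2(I_n)$, because $(\lambda y-y')e^{-\lambda t}=-(ye^{-\lambda t})'$ and $y$ vanishes at both ends. The boundary conditions also give
\[
\int_{I_n}(\lambda y-y')^2\zd t=\int_{I_n}(\lambda^2y^2+y'^2)\zd t=\int_{I_n}Wy\zd t=\sum_{m\ge1}\frac{\widehat W_m^2}{\lambda^2+(m\pi/\tau_n)^2}.
\]
It follows that
\[
2\lambda\int_{I_n}z^2\zd t=\sum_{m\ge1}\frac{2\lambda\,\widehat W_m^2}{\lambda^2+(m\pi/\tau_n)^2}+(1-e^{-2\lambda\tau_n})c_n^2 .
\]
Insert this into \eqref{mode} and integrate with respect to $\nu$.
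\end{proof}

The next lemma shows that the local form is optimal for each profile of $W$ on a step.

\begin{lemma}\label{lem:sharp}
Let $t_k=k\tau$, and let $W$ be the odd $2\tau$-periodic extension of a function $W_0\in L^2(0,\tau)$. Then for all $n\ge1$,
\[
0\le2\int_0^{t_n}W\,(K*W)\zd t-n\,\mathcal D_1[W_0]\le5\|W_0\|_{L^2}^2\int_0^\infty\min\{\tau,1/\lambda\}\zd\nu(\lambda).
\]
\end{lemma}

\begin{proof}
Reflection only changes the signs of the sine coefficients, so $\mathcal D_k[W]=\mathcal D_1[W_0]$ for all $k$. The Dirichlet solutions on the steps join to an odd $2\tau$-periodic $C^1$ function $y$. Hence $z=\lambda y-y'+y'(0)e^{-\lambda t}$ for all $t\ge0$, and $c_k=y'(0)e^{-\lambda t_{k-1}}$. Summing \eqref{contDGS}, the difference to be estimated equals
\[
\int_0^\infty\Big[\big(y'(0)e^{-\lambda t_n}-y'(t_n)\big)^2+(1-e^{-2\lambda t_n})\,y'(0)^2\Big]\zd\nu(\lambda).
\]
Now $y'(0)=\int_0^\tau\frac{\sinh\lambda(\tau-s)}{\sinh\lambda\tau}W_0(s)\zd s$, and the weight is at most $e^{-\lambda s}$. Thus $y'(0)^2\le\|W_0\|_{L^2}^2\min\{\tau,1/\lambda\}$. By symmetry and periodicity, the same bound holds for $y'(t_n)^2$.
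\end{proof}

Let $\chi^{(n)}_{n-k}$ be the kernels \eqref{kernels} with $K$ in place of $\omega_\beta$. For a real sequence $\{w_k\}$, define $z_0:=0$ and
\begin{gather}
z_n(\lambda):=e^{-\lambda\tau_n}z_{n-1}(\lambda)+\frac{1-e^{-\lambda\tau_n}}{\lambda\tau_n}\,w_n,\label{zn}\\
G_n:=\int_0^\infty z_n^2\zd\nu,\qquad
R_n:=\int_0^\infty\tanh\frac{\lambda\tau_n}2\,(z_n+z_{n-1})^2\zd\nu.\label{GR}
\end{gather}

\begin{theorem}\label{thm:general}
Let $K$ satisfy \eqref{CM}. On every mesh and for every real sequence $\{w_k\}$,
\begin{equation}\label{generalDGS}
2w_n\sum_{j=1}^n\chi^{(n)}_{n-j}w_j=G_n-G_{n-1}+\gamma(\tau_n)w_n^2+R_n,\qquad
\gamma(\tau):=\frac8{\pi^2\tau}\sum_{m\ \mathrm{odd}}\frac{S(m\pi/\tau)}{m^2}.
\end{equation}
The function $\gamma$ is the largest possible. If
\[
2\sum_{k=1}^nw_k\sum_{j=1}^k\chi^{(k)}_{k-j}w_j\ge\sum_{k=1}^n\widetilde\gamma(\tau_k)w_k^2
\]
holds for all $n$, all sequences and all uniform meshes, then $\widetilde\gamma(\tau)\le\gamma(\tau)$ for every $\tau>0$.
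\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:cont} with $W=w_k/\tau_k$ on $I_k$. The left-hand sides of \eqref{contDGS} and \eqref{generalDGS} agree, and $z(\lambda,t_n)=z_n(\lambda)$. We have $\widehat W_m^2=8w_n^2/(\pi^2m^2\tau_n)$ for odd $m$ and $\widehat W_m=0$ for even $m$, so $\mathcal D_n[W]=\gamma(\tau_n)w_n^2$. The Dirichlet solution is
\[
y_\lambda(t)=\frac{w_n}{\lambda^2\tau_n}\Big(1-\frac{\cosh\lambda(t-t_{n-1}-\tau_n/2)}{\cosh(\lambda\tau_n/2)}\Big).
\]
By \eqref{zn},
\[
c_n=z_{n-1}+\frac{w_n}{\lambda\tau_n}\tanh\frac{\lambda\tau_n}2=\frac{z_n+z_{n-1}}{1+e^{-\lambda\tau_n}},
\]
so the last term of \eqref{contDGS} is $R_n$. This proves \eqref{generalDGS}.

For optimality, take $w_k=(-1)^{k-1}$ on the uniform mesh with step $\tau$. By Lemma \ref{lem:sharp}, the quadratic form equals $n\gamma(\tau)+O(1)$ as $n\to\infty$. Hence $\widetilde\gamma(\tau)\le\gamma(\tau)$.
\end{proof}

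Any DGS with zero initial energy and a local term $\widetilde\gamma(\tau_n)w_n^2$ implies the summed inequality in the theorem. So no other energy can improve the local term in \eqref{generalDGS}.

\subsection{DGS of the integral averaged formula}

From now on $K=\omega_\beta$, for which
\begin{equation}\label{power}
\zd\nu(\lambda)=\frac{\sin\pi\beta}{\pi}\,\lambda^{-\beta}\zd\lambda,\qquad S(\xi)=2\cos(\pi\beta/2)\,\xi^{-\beta}.
\end{equation}
By \eqref{Gt}, the energy has the closed form $G_n=\sum_{j,k=1}^ng^{(n)}_{jk}w_jw_k$, where, with $s_j:=t_n-t_j$,
\begin{equation}\label{gjk}
g^{(n)}_{jk}=\frac{\omega_{2+\beta}(s_{j-1}+s_{k-1})-\omega_{2+\beta}(s_j+s_{k-1})-\omega_{2+\beta}(s_{j-1}+s_k)+\omega_{2+\beta}(s_j+s_k)}{\tau_j\tau_k}.
\end{equation}
Let $\lambda_{\min}$ be the smallest eigenvalue of the symmetric matrix of the form $\sum_{k=1}^nQ_k$.

\begin{theorem}\label{thm:main}
On every mesh, the DGS \eqref{main} holds with $G_n$ and $R_n$ given by \eqref{GR} and \eqref{power}. For nonzero $\{w_k\}_{k=1}^n$,
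\begin{equation}\label{coercive}
\sum_{k=1}^nQ_k>\sig\sum_{k=1}^na_0^{(\beta,k)}w_k^2,\qquad\text{and so}\qquad
\lambda_{\min}>\sig\min_{1\le k\le n}a_0^{(\beta,k)} .
\end{equation}
The constant is optimal in both inequalities: on uniform meshes, $\lambda_{\min}/a_0^{(\beta,n)}\to\sig$ as $n\to\infty$. Moreover,
\begin{equation}\label{sigbound}
\sig>\frac{12}{\pi^2}(1-\beta)>1-\beta .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{power} and \eqref{kernels}, $\gamma(\tau_n)=\sig a_0^{(\beta,n)}$, so \eqref{main} is Theorem \ref{thm:general}. The function $z_n(\lambda)$ is the Laplace transform of $W(t_n-\cdot)$ on $(0,t_n)$. Hence $G_n>0$ unless $w_1=\dots=w_n=0$, and summing \eqref{main} gives \eqref{coercive}. The limit on uniform meshes follows from \eqref{coercive} and the alternating sequence used above. The bound \eqref{sigbound} is Lemma \ref{lem:sigma}.
\end{proof}

The ratio $\sig/(1-\beta)$ tends to $2$ as $\beta\to0$ and to $14\zeta(3)/\pi^2\approx1.705$ as $\beta\to1$. At $\beta=1/2$ it is about $1.899$. For comparison, the computed eigenvalues for $\beta=1/2$ in \cite[Table 2]{LLL} exceed the conjectured bound by factors between $1.91$ and $2.00$.

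\begin{remark}[Limits in the order]\label{rem:limits}
Fix the mesh and the sequence. As $\beta\to0$, we have $\omega_{2+\beta}(t)\to t$, so $g^{(n)}_{jk}\to0$ and $Q_n\to2w_n^2/\tau_n$. Since $\sig\to2$, both $G_n$ and $R_n$ tend to zero. As $\beta\to1$, we have $g^{(n)}_{jk}\to1$ and $\sig\to0$. Then $G_n\to(w_1+\dots+w_n)^2$, and $Q_n$ has the same limit as $G_n-G_{n-1}$, so again $R_n\to0$.
\end{remark}

\subsection{The complementary-kernel structure on arbitrary meshes}\label{sec:DCC}

We recall the construction of \cite{LLL}. Put $\sa_0^{(n)}:=2a_0^{(\beta,n)}$ and $\sa_j^{(n)}:=a_j^{(\beta,n)}$ for $j\ge1$. Let $\Theta$ be the inverse of the lower triangular matrix with entries $\sa^{(n)}_{n-k}$. The discrete complementary convolution kernels are $\pp^{(n)}_{n-k}:=\sum_{j=k}^n\Theta_{jk}$. They satisfy
\begin{equation}\label{DCC}
\sum_{j=k}^n\pp^{(n)}_{n-j}\,\sa^{(j)}_{j-k}=1\qquad\text{for $1\le k\le n$}.
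\end{equation}
On every mesh, $\sa^{(n)}_0>\sa^{(n)}_1>\dots>\sa^{(n)}_{n-1}>0$, see \cite[Lemma 2.4]{LLL}. Subtracting consecutive cases of \eqref{DCC} then shows, by downward induction on $k$, that $\pp^{(n)}_{n-k}>0$. The energy and remainder of \cite{LLL} are
\[
\sG_n:=\sum_{k=1}^n\pp^{(n)}_{n-k}v_k^2,\qquad \sR_n:=Q_n-\sG_n+\sG_{n-1},\qquad v_k:=\sum_{j=1}^k\sa^{(k)}_{k-j}w_j,
\]
with $\sG_0=0$. The definitions give
\begin{equation}\label{twoids}
\sG_n-\sG_{n-1}=\sum_{k=1}^n\Theta_{nk}v_k^2,\qquad
\sa_0^{(n)}Q_n=v_n^2-h_n^2,\quad\text{where } h_n:=v_n-\sa_0^{(n)}w_n .
\end{equation}

Our main tool is a weighted inequality. For $t\ge t_k$, let
\[
b_k(t):=\frac1{\tau_k}\int_{I_k}\omega_\beta(t-s)\zd s .
\]
The numbers $b_k(t_n)$ are the kernels of the usual L1 formula of order $\alpha$.

\begin{lemma}\label{lem:weighted}
On every mesh, for every real sequence and all $t\ge t_n$,
\begin{equation}\label{weighted}
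\sum_{k=1}^nb_k(t)\,Q_k\ge\Big(\sum_{k=1}^nb_k(t)\,w_k\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $t>t_n$. Both sides are quadratic in the kernel, so we replace $\omega_\beta(x)$ by $x^{-\alpha}$ in this proof. Put $x_k:=t-t_k>0$, $b_k:=b_k(t)$ and $u_k:=b_kw_k$. For $m\ge0$, define
\[
X_{km}:=\frac1{\tau_k}\int_{x_k}^{x_{k-1}}\Big(\frac x{x_{k-1}}\Big)^m\zd x,\quad
Y_{km}:=\frac1{\tau_kb_k}\int_{x_k}^{x_{k-1}}\Big(\frac{x_k}x\Big)^mx^{-\alpha}\zd x,\quad
q_{km}:=\Big(\frac{x_k}{x_{k-1}}\Big)^m .
\]
Let $C_m>0$ be the coefficients in $(1-\xi)^{-\alpha}=\sum_{m\ge0}C_m\xi^m$. Expanding $(x'-x)^{-\alpha}$ in powers of $x/x'$ gives
\[
a^{(\beta,k)}_{k-j}=b_j\sum_{m\ge0}C_mX_{km}Y_{jm}\Big(\frac{x_{k-1}}{x_j}\Big)^m\qquad\text{for $j<k$}.
\]
Set $Z_{km}:=\sum_{j=1}^k(x_k/x_j)^mY_{jm}u_j$, so that $Z_{0m}=0$ and $Z_{km}=q_{km}Z_{k-1,m}+Y_{km}u_k$. Then
\begin{equation}\label{expand}
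b_kQ_k=\frac{2a_0^{(\beta,k)}}{b_k}\,u_k^2+2u_k\sum_{m\ge0}C_mX_{km}Z_{k-1,m}.
\end{equation}

For $m=0$ we have $C_0=X_{k0}=Y_{k0}=1$, and
\begin{equation}\label{mzero}
\sum_{k=1}^n\big(u_k^2+2u_kZ_{k-1,0}\big)=\Big(\sum_{k=1}^nu_k\Big)^2 .
\end{equation}
For $m\ge1$, we drop the indices and complete the square:
\[
d\,u^2+2XuZ=(qZ+Yu)^2-Z^2+(1-q^2)\Big(Z+\frac{X-qY}{1-q^2}\,u\Big)^2,\qquad
d:=Y^2+\frac{(X-qY)^2}{1-q^2}.
\]
With $Z=Z_{k-1,m}$, the first two terms on the right telescope in $k$. Hence
\begin{equation}\label{mpos}
\sum_{k=1}^n\big(d_{km}u_k^2+2X_{km}u_kZ_{k-1,m}\big)\ge Z_{nm}^2\ge0 .
\end{equation}
By \eqref{expand}--\eqref{mpos}, it remains to prove that
\begin{equation}\label{onecell}
1+\sum_{m\ge1}C_md_{km}\le\frac{2a_0^{(\beta,k)}}{b_k}\qquad\text{for each $k$}.
\end{equation}

Two series can be summed exactly. In the present normalization $a_0^{(\beta,k)}=\tau_k^{-\alpha}/(\beta(1+\beta))$, so
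\begin{align*}
\Lambda:=\sum_{m\ge0}C_mY_{km}&=\frac1{\tau_kb_k}\int_{x_k}^{x_{k-1}}(x-x_k)^{-\alpha}\zd x=\frac{(1+\beta)\,a_0^{(\beta,k)}}{b_k},\\
\sum_{m\ge0}\frac{2\,C_m}{(m+1)(m+2)}&=2\int_0^1(1-\xi)^{1-\alpha}\zd\xi=\frac2{1+\beta}.
\end{align*}
Lemma \ref{lem:cell} gives $d_{km}\le Y_{km}+2/((m+1)(m+2))$ for $m\ge1$. Since $\Lambda\ge1$,
\[
1+\sum_{m\ge1}C_md_{km}\le(\Lambda-1)+\frac2{1+\beta}\le\frac{2\Lambda}{1+\beta}=\frac{2a_0^{(\beta,k)}}{b_k}.
\]
This is \eqref{onecell}.
\end{proof}

\begin{theorem}\label{thm:DCC}
{\rm(i)} On every mesh, for every real sequence and all $n\ge1$,
\[
\sum_{k=1}^n\sa^{(n)}_{n-k}\sR_k\ge0\qquad\text{and}\qquad\sum_{k=1}^nQ_k\ge\sG_n .
\]
In particular, \eqref{oldPD} needs no step-ratio condition.

{\rm(ii)} The remainders $\sR_1,\dots,\sR_N$ are nonnegative for all sequences if and only if
\begin{equation}\label{exact}
\big(2+\rho(r_n)\big)\,\rho(r_{n-1})\le2\rho\big(r_{n-1}(1+r_n)\big)\qquad\text{for $3\le n\le N$}.
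\end{equation}
\end{theorem}

\begin{proof}
(i) For $k<n$, the mean of $b_k(t)$ over $t\in I_n$ is $\sa^{(n)}_{n-k}$. Use Lemma \ref{lem:weighted} with $n-1$ in place of $n$, average over $t\in I_n$, and apply the Cauchy--Schwarz inequality. This gives $\sum_{k<n}\sa^{(n)}_{n-k}Q_k\ge h_n^2$. Adding the second identity in \eqref{twoids}, we obtain
\begin{equation}\label{rowineq}
\sum_{k=1}^n\sa^{(n)}_{n-k}Q_k\ge v_n^2=\sum_{k=1}^n\sa^{(n)}_{n-k}(\sG_k-\sG_{k-1}),
\end{equation}
where the equality follows from the first identity in \eqref{twoids}. This is the first claim. For the second, multiply the inequality in \eqref{rowineq} at level $j$ by $\pp^{(n)}_{n-j}>0$, sum over $j\le n$, and use \eqref{DCC}.

(ii) Let $\psi_j^{(n)}:=\sa_j^{(n)}/\sa_{j-1}^{(n-1)}$. Evaluating \eqref{kernels} gives
\[
\psi_1^{(n)}=\frac{\rho(r_n)}{2r_n},\qquad
\psi_2^{(n)}=\frac{\rho(r_{n-1}(1+r_n))-\rho(r_{n-1})}{r_n\,\rho(r_{n-1})},
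\]
so \eqref{exact} says that $\psi_1^{(n)}\le\psi_2^{(n)}$.

Sufficiency follows from two results of \cite{LLL}. First, by \cite[Theorem 2.1]{LLL}, the remainders are nonnegative if at every level the kernels $\sa_j^{(n)}$ are positive and nonincreasing in $j$ and
$\psi_1^{(n)}\le\dots\le\psi_{n-1}^{(n)}<1$. Second, the proof of \cite[Lemma 2.5]{LLL} shows that $\psi_2^{(n)}<\dots<\psi_{n-1}^{(n)}<1$ on every mesh. At level two, $\psi_1^{(2)}<(1+\beta)/2<1$.

For necessity, suppose that $\psi_1^{(n)}>\psi_2^{(n)}$ for some $n$. Inverting a triangular $3\times3$ block gives
\[
\Theta_{n,n-2}=\psi_1^{(n-1)}\big(\psi_1^{(n)}-\psi_2^{(n)}\big)\big/\sa_0^{(n)}>0 .
\]
Choose $w$ so that $v_{n-2}=1$ and all other $v_k$ vanish. By \eqref{twoids},
$\sR_n=-h_n^2/\sa_0^{(n)}-\Theta_{n,n-2}<0$.
\end{proof}

\begin{remark}[The earlier energies need a restriction]
By Lemma \ref{lem:fail}(i), condition \eqref{exact} fails for any given $r_n<1$ once $r_{n-1}$ is large enough. In \cite[Remark 2]{LLL} it is suggested, from computations, that $r_n\ge(1+5r_{n-1}^{-\beta})^{-1}$ is sufficient. Lemma \ref{lem:fail}(ii) shows that this is false for $0<\beta\le1/5$, although our counterexamples use very large ratios.

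The remainder of Qi and Zhao, as reproduced in \cite[Lemma 3.1]{YuWangLin}, can also be negative. For $n=3$ and $w_1=-w_2\ne0$, it is a positive multiple of $\sa_0^{(2)}-\sa_1^{(2)}-\sa_1^{(3)}+\sa_2^{(3)}$. When $\tau_2=1$ and $\tau_1,\tau_3\to0$, this number tends to $-\beta(1-\beta)/\Gamma(2+\beta)$.
\end{remark}

\section{Application to the time-fractional Allen--Cahn model}

On a periodic box $\Omega\subset\mathbb R^2$, consider
\begin{equation}\label{AC}
\partial_t^\alpha\Phi=-\kappa\mu,\qquad \mu:=f(\Phi)-\epsilon^2\Delta\Phi,\qquad
E[\Phi]:=\int_\Omega\Big(\frac{\epsilon^2}2|\nabla\Phi|^2+F(\Phi)\Big)\zd\mathbf x,
\end{equation}
where $\kappa,\epsilon>0$, $F(\Phi)=\frac14(\Phi^2-1)^2$ and $f=F'$. Initial data are taken in $H^2(\Omega)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. The results of Section 2 are applied pointwise in $\mathbf x$ and integrated over $\Omega$, and we keep the symbols $Q_n$, $G_n$, $R_n$ and $\sG_n$ for the integrated forms.

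\subsection{Continuous energy dissipation law}

For a smooth solution, take $W=\partial_t\Phi$ in \eqref{Gt}. Then $\frac{\mathrm d}{\mathrm dt}E=-\kappa^{-1}\langle\mathcal I_t^\beta W,W\rangle$, and $\partial_tz=W-\lambda z$ gives
\[
\frac{\mathrm d}{\mathrm dt}\Big(E[\Phi]+\frac{G}{2\kappa}\Big)+\frac1\kappa\int_0^\infty\lambda\|z\|^2\zd\nu=0 .
\]
This is an augmented energy law of the type studied in \cite{FKW}. Our discrete energy is the same functional, evaluated on the piecewise linear numerical solution.

\subsection{Crank--Nicolson scheme}

The scheme of \cite{LLL} is
\begin{equation}\label{CNAC}
(\partial_\tau^\alpha\phi)^{n-\frac12}=-\kappa\mu^{n-\frac12},\qquad
\mu^{n-\frac12}:=\tfrac12\big[(\phi^n)^2+(\phi^{n-1})^2\big]\phi^{n-\frac12}-\phi^{n-\frac12}-\epsilon^2\Delta\phi^{n-\frac12}.
\end{equation}
It is uniquely solvable when $\kappa\Gamma(3-\alpha)\tau_n^\alpha\le2$, see \cite[Lemma 3.1]{LLL}. Its nonlinear term is chosen so that
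\begin{equation}\label{chain}
\big\langle\mu^{n-\frac12},\diff\phi^n\big\rangle=E[\phi^n]-E[\phi^{n-1}].
\end{equation}

\subsection{Discrete energy dissipation law}

Take $w_k=\diff\phi^k$ and define $\mathcal E^n:=E[\phi^n]+G_n/(2\kappa)$.

\begin{theorem}\label{thm:AC}
On every mesh, every solution of \eqref{CNAC} satisfies
\begin{equation}\label{AClaw}
\partial_\tau\mathcal E^n+\frac{\sig\,\tau_n^{1-\alpha}}{2\kappa\,\Gamma(3-\alpha)}\|\partial_\tau\phi^n\|^2+\frac{R_n}{2\kappa\tau_n}=0\qquad\text{for $n\ge1$}.
\end{equation}
The original energy obeys the fractional law
\begin{equation}\label{ACfrac}
\sum_{k=1}^nb_k(t_n)\big(E[\phi^k]-E[\phi^{k-1}]\big)\le-\frac1{2\kappa}\Big\|\sum_{k=1}^nb_k(t_n)\diff\phi^k\Big\|^2 .
\end{equation}
The variational energy of \cite{LLL} satisfies $E[\phi^n]+\sG_n/(2\kappa)\le E[\phi^0]$.
\end{theorem}

\begin{proof}
Test \eqref{CNAC} with $\diff\phi^n$. By \eqref{chain}, $E[\phi^n]-E[\phi^{n-1}]=-Q_n/(2\kappa)$. The three claims now follow from Theorem \ref{thm:main}, Lemma \ref{lem:weighted} and Theorem \ref{thm:DCC}(i), respectively.
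\end{proof}

By Remark \ref{rem:limits}, as $\alpha\to1$ the functional $\mathcal E^n$ tends to $E[\phi^n]$, and \eqref{AClaw} becomes
\[
\partial_\tau E[\phi^n]+\kappa^{-1}\|\partial_\tau\phi^n\|^2=0 .
\]
Thus both the energy and its law are asymptotically compatible with those of the classical Crank--Nicolson scheme.

\begin{remark}[A linear scheme]
The local term in \eqref{main} can absorb a linearization error. Suppose that $F$ is replaced by a $C^2$ potential with $|F''|\le L$, and use
\[
\mu^{n-\frac12}=f(\phi^{n-1})+\tfrac12f'(\phi^{n-1})\diff\phi^n-\epsilon^2\Delta\phi^{n-\frac12}.
\]
By Taylor's formula, the two sides of \eqref{chain} differ by at most $L\|\diff\phi^n\|^2$. Hence \eqref{main} gives $\mathcal E^n\le\mathcal E^{n-1}$ whenever $2\kappa L\,\Gamma(3-\alpha)\tau_n^\alpha\le\sig$. This restricts the step size but not the step ratios.
\end{remark}

\begin{remark}[Higher degrees]
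Let $\phi$ be continuous and piecewise polynomial of degree $p$ in time. Suppose that $\int_{I_n}\langle\partial_t^\alpha\phi+\kappa\mu(\phi),V\rangle\zd t=0$ for all $V$ of degree less than $p$ in time; for $p=1$ this is \eqref{CNAC}. Taking $V=W=\partial_t\phi$ in Lemma \ref{lem:cont} shows that $E+G/(2\kappa)$ decreases by at least $\mathcal D_n[\partial_t\phi]/(2\kappa)$ over $I_n$. This holds for every degree and every mesh.
\end{remark}

\section{Application to the time-fractional Klein--Gordon model}

With $E$ and $\Omega$ as above, consider
\[
\partial_tU+\mathcal I_t^\beta\mu=0,\qquad\mu:=f(U)-\epsilon^2\Delta U .
\]

\subsection{Continuous energy dissipation law}

Now take $W=\mu$ in \eqref{Gt}. For a smooth solution, $\frac{\mathrm d}{\mathrm dt}E=-\langle\mathcal I_t^\beta\mu,\mu\rangle$, and therefore
\[
\frac{\mathrm d}{\mathrm dt}\Big(E[U]+\frac G2\Big)+\int_0^\infty\lambda\|z\|^2\zd\nu=0 .
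\]
In the limiting case $\beta=1$ we have $G=\|\partial_tU\|^2$, so $E+G/2$ is the Hamiltonian of the Klein--Gordon equation.

\subsection{Crank--Nicolson scheme and discrete energy dissipation law}

Define $\mu^{n-\frac12}$ as in \eqref{CNAC}, with $u$ in place of $\phi$. The scheme
\begin{equation}\label{CNKG}
\partial_\tau u^n+\sum_{k=1}^na^{(\beta,n)}_{n-k}\tau_k\mu^{k-\frac12}=0
\end{equation}
is uniquely solvable when $\tau_n^{1+\beta}\le2\Gamma(2+\beta)$, see \cite[Lemma 4.1]{LLL}. Take $w_k=\tau_k\mu^{k-\frac12}$ and define $\mathcal H^n:=E[u^n]+G_n/2$.

\begin{theorem}\label{thm:KG}
On every mesh, every solution of \eqref{CNKG} satisfies
\begin{equation}\label{KGlaw}
\partial_\tau\mathcal H^n+\frac{\sig\,\tau_n^\beta}{2\,\Gamma(2+\beta)}\big\|\mu^{n-\frac12}\big\|^2+\frac{R_n}{2\tau_n}=0\qquad\text{for $n\ge1$}.
\end{equation}
In addition, $\sum_{k=1}^nb_k(t_n)\big(E[u^k]-E[u^{k-1}]\big)\le0$ and $E[u^n]+\sG_n/2\le E[u^0]$.
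\end{theorem}

\begin{proof}
Testing \eqref{CNKG} with $w_n$ and using \eqref{chain} gives $E[u^n]-E[u^{n-1}]=-Q_n/2$. Apply Theorem \ref{thm:main}, Lemma \ref{lem:weighted} and Theorem \ref{thm:DCC}(i).
\end{proof}

By Remark \ref{rem:limits}, as $\beta\to1$ the law \eqref{KGlaw} becomes the conservation of
\[
E[u^n]+\frac12\Big\|\sum_{k=1}^n\tau_k\mu^{k-\frac12}\Big\|^2,
\]
which is the discrete Hamiltonian of the limiting scheme. As $\beta\to0$, it becomes the dissipation law $\partial_\tau E[u^n]+\|\mu^{n-\frac12}\|^2=0$.

\appendix
\section{Some technical lemmas}

\begin{lemma}\label{lem:sigma}
The constant \eqref{sigma} satisfies $\sig>12(1-\beta)/\pi^2$ for $0<\beta<1$.
\end{lemma}

\begin{proof}
By the product formula for the cosine,
\[
\frac{\cos(\pi\beta/2)}{1-\beta^2}=\prod_{j\ge2}\Big(1-\frac{\beta^2}{(2j-1)^2}\Big).
\]
This product decreases to $\pi/4$ as $\beta\to1$. Next, $1+\beta\ge2^\beta$. Since $\log\Gamma$ is convex and $\Gamma'(2)/\Gamma(2)=0.4227\ldots>\log\frac32$, we also have $\Gamma(2+\beta)\ge(3/2)^\beta$. Keeping only the term $m=1$ in \eqref{sigma}, we get
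\[
\sig>\frac{16}{\pi^2}\cdot\frac\pi4\,(1-\beta)\Big(\frac3\pi\Big)^\beta\ge\frac{12}{\pi^2}(1-\beta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cell}
For $m\ge1$, the quantities in the proof of Lemma \ref{lem:weighted} satisfy
\[
d_{km}\le Y_{km}+\frac1{(m+1)^2}\le Y_{km}+\frac2{(m+1)(m+2)}.
\]
\end{lemma}

\begin{proof}
Drop the indices and put $a:=x_k/x_{k-1}\in(0,1)$, so that $q=a^m$. Let
\[
M(s):=\int_a^1\xi^{m-s}\zd\xi\Big/\int_a^1\xi^{-s}\zd\xi .
\]
This is a weighted mean of $\xi^m$, so $M(s)\ge q$. It is nonincreasing in $s$, because $-M'(s)$ is the covariance of the increasing functions $\xi^m$ and $\log\xi$ under that weight.

The substitutions $\xi=x/x_{k-1}$ and $\xi=x_k/x$ give $X=M(0)$ and $Y=M(1+\beta)$, respectively. Hence $q\le M(2)\le Y\le X$. Direct integration gives $(m+1)X=1+q+(m-1)M(2)$, and so
\[
0\le X-Y\le X-M(2)=\frac{1+q-2M(2)}{m+1}\le\frac{1-q}{m+1}.
\]
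The convexity of $\xi^m$ gives $2X\le1+q$. Therefore
\[
d=\frac{2XY}{1+q}+\frac{(X-Y)^2}{1-q^2}\le Y+\frac1{(m+1)^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fail}
Let $H(x,y):=2\rho(y(1+x))/\rho(y)-2-\rho(x)$, so that \eqref{exact} reads $H(r_n,r_{n-1})\ge0$.

{\rm(i)} For each $x\in(0,1)$, we have $H(x,y)<0$ for all large $y$.

{\rm(ii)} If $0<\beta\le1/5$, then $H\big((1+5y^{-\beta})^{-1},y\big)<0$ for all large $y$.
\end{lemma}

\begin{proof}
Put $\delta:=y^{-\beta}$. Since $\rho(y)=(1+\beta)y^\beta-1+O(y^{\beta-1})$ as $y\to\infty$, we have, uniformly for $0<x\le1$,
\[
H(x,y)=-\eta(x)+\frac{2\big[(1+x)^\beta-1\big]}{1+\beta}\,\delta+o(\delta),\qquad
\eta(x):=1-x^{1+\beta}-(1-x)(1+x)^\beta .
\]

(i) For $0<x<1$, we have $(1+x)^\beta<1+\beta x$ and $x^{1+\beta}\le(1-\beta)x+\beta x^2$. These two inequalities give $\eta(x)>0$.

(ii) Here $1-x=5\delta+O(\delta^2)$, while $\eta(1)=0$ and $\eta'(1)=2^\beta-1-\beta$. With $c(\beta):=(2^\beta-1)/\beta$, it follows that
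\[
\lim_{y\to\infty}\frac H\delta=\frac{\beta(7+5\beta)}{1+\beta}\Big[c(\beta)-\frac{5(1+\beta)}{7+5\beta}\Big].
\]
The bracket is a convex function of $\beta$. At $\beta=0$ it equals $\log2-5/7<0$. At $\beta=1/5$ it equals $5(2^{1/5}-1)-3/4$, which is negative because $1.15^5>2$. Hence it is negative on $(0,1/5]$.
\end{proof}

\end{document}
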